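\documentclass[12pt]{amsart}
\title{Shimura varieties over bounded fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{conjecture-star}{Conjecture}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Zh}{\widehat{\Zz}}
\newcommand{\kalg}{K^{\mathrm{alg}}}
\newcommand{\qalg}{\Qq^{\mathrm{alg}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
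\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\newcommand{\meno}{\medskip\noindent}

\begin{document}
\maketitle

\begin{abstract}
Koenigsmann conjectured that an infinite field with finitely many extensions of each degree is large.
Equivalently, over such a field the rational points of a smooth irreducible variety should be Zariski dense as soon as there is one.
In characteristic zero we prove this density for the moduli spaces of principally polarized abelian varieties of every dimension and of polarized K3 surfaces of every degree.
All but finitely many of these spaces are of general type.
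For K3 surfaces, and for abelian varieties of dimension at least five, it suffices that the field has finitely many square classes.
We also give a group-theoretic criterion which covers a large class of Shimura varieties of tube type, including varieties of type $E_7$.
The conjecture itself remains open.
\end{abstract}

\meno
\textbf{In this paper $K$ denotes a field of characteristic zero.}
We say that $K$ is \textbf{bounded} if it has finitely many extensions of each finite degree.
Following Pop, $K$ is \textbf{large} if each smooth irreducible $K$-variety with a $K$-point has a Zariski dense set of $K$-points.
It is enough to test this on curves~\cite{Pop}.

\meno
Walsberg and Ye~\cite{WY} showed that definable sets in a large model complete field are well behaved in the \'etale open topology.
They asked whether largeness is automatic.
This would have followed from a positive answer to Macintyre's question of whether model complete fields are bounded, together with the following conjecture from~\cite{JK}.

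\begin{conjecture-star}[Koenigsmann]
Every infinite bounded field is large.
\end{conjecture-star}

Johnson and Ye~\cite{JY} have since constructed a model complete field which is neither large nor bounded.
Conant, Freitag, Terry, Tran, Walsberg, and Ye~\cite{stable} have constructed a stable field of characteristic zero which is not algebraically closed, using an announced proof of the geometric Lang conjecture.
That field is also neither large nor bounded.
Both constructions work by withholding points from varieties of general type.
Koenigsmann's conjecture predicts that this cannot be done over a bounded field.

\meno
\textbf{We do not prove or refute the conjecture.}
We prove the density that it predicts for two classical series of moduli spaces, and for many other Shimura varieties.
Let $\cA_g$ be the coarse moduli space of principally polarized abelian varieties of dimension $g$.

\begin{thmA}
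Suppose that one of the following holds:
\begin{enumerate}
\item $K$ is bounded and $g\ge 1$, or
\item $K^\times/K^{\times 2}$ is finite and $g\ge 5$.
\end{enumerate}
Then the principally polarized abelian varieties defined over $K$ are Zariski dense in $\cA_g$.
\end{thmA}

The variety $\cA_g$ is of general type when $g\ge 7$~\cite{Tai,Mu83}.
The Bombieri--Lang conjecture therefore predicts that the conclusion of Theorem~A fails over every number field when $g\ge7$.
An integral $K$-variety $V$ has dense $K$-points exactly when $K$ is existentially closed in $K(V)$, see~\cite{Pop}.
This gives Corollary~A.

\begin{corA}
If $K$ is bounded then $K$ is existentially closed in $K(\cA_g)$ for every $g$.
\end{corA}

Let $\cF_{2d}$ be the coarse moduli space of primitively polarized K3 surfaces of degree $2d$.
It is of general type when $d>61$~\cite{GHS}.

\begin{thmB}
If $K^\times/K^{\times 2}$ is finite then $\cF_{2d}(K)$ is Zariski dense in $\cF_{2d}$ for every $d\ge1$.
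In particular this holds when $K$ is bounded.
\end{thmB}

We need some notation to state the general results.
Let $H_r\subseteq\GL_2^r$ be the group of tuples of matrices with a common determinant.
Let $(H_r,X_r)$ be the Shimura datum which parametrizes $r$-tuples of elliptic curves, and let $\Delta\cong\GL_2$ be the diagonal subgroup of $H_r$.

\meno
A simple Jordan $\Qq$-algebra $J$ with $J\otimes\Rr$ formally real determines a Shimura datum $(G_J,X_J)$ whose symmetric space is a tube domain.
An idempotent $e\ne0,1$ of $J$ determines a morphism $\iota_e\colon(H_2,X_2)\to(G_J,X_J)$.
We recall these constructions in Section~\ref{sec:tube}.

\begin{thmC}
Suppose that $K$ is bounded, $J$ and $e$ are as above, and $U\subseteq G_J(\Af)$ is a compact open subgroup containing $\iota_e(\Delta(\Zh))$.
Then the Zariski closure of the $K$-points of $\Sh_U(G_J,X_J)$ contains the neutral component.
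\end{thmC}

Theorem~C applies to Hilbert--Siegel varieties of genus at least two over any totally real field, to unitary Shimura varieties attached to split hermitian forms in $2g\ge4$ variables over any CM field, and to Shimura varieties of type $E_7$ and $\Qq$-rank three, in each case at the indicated levels.
It is a consequence of the following criterion.

\begin{thmD}
Suppose that $K$ is bounded and $\iota\colon(H_r,X_r)\to(G,X)$ is a morphism of Shimura data.
Let $Z$ be a connected $\Qq$-subgroup of $G$ which commutes with $\iota(\Delta)$, and let $U\subseteq G(\Af)$ be a compact open subgroup containing $\iota(\Delta(\Zh))$.
Suppose that
\begin{equation}\tag{$*$}
\text{the $Z(\Rr)^+$-conjugates of $\iota(\fsl_2(\Rr)^r)$ generate the Lie algebra of $G^{\mathrm{der}}(\Rr)$.}
\end{equation}
Then the Zariski closure of the $K$-points of $\Sh_U(G,X)$ contains the neutral component.
\end{thmD}

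\subsection*{Examples and earlier work}
The fixed field of any $\sigma_1,\ldots,\sigma_k\in\Gal_\Qq$ is bounded.
By a theorem of Jarden it is pseudo algebraically closed, and so large, for almost all choices of the $\sigma_i$~\cite{FJ}.
The difficulty lies in the remaining set of measure zero, and the theorems above hold for every choice.
The fixed field of finitely many automorphisms of the field of constructible numbers has finitely many square classes, so Theorems~A(2) and~B apply to it as well.

\meno
Fields with pro-$p$ absolute Galois group are large, by work of Colliot-Th\'el\`ene~\cite{CT} and Jarden~\cite{Ja}.
Im and Larsen proved that nonzero abelian varieties have infinite rank over fields of characteristic zero with procyclic absolute Galois group~\cite{IL08}.
They also used the Hales--Jewett theorem to find points on cyclic covers of the line with rational branch points~\cite{IL13}.
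See~\cite{BSF,IL19} for surveys.

\meno
We borrow two ideas.
The first is to colour a family by Galois-theoretic data and apply a pigeonhole argument, as Im and Larsen do.
The second is to glue elliptic curves along isomorphic torsion subgroups, as Frey and Kani do~\cite{FrK}.
For two curves the parameter spaces which arise are modular diagonal quotient surfaces, studied by Kani and Schanz~\cite{KS}.

\subsection*{How we prove Theorem A}
Over a bounded field, infinitely many elliptic curves share the same Galois representation on $n$-torsion.
We have no control over this representation, but we do not need any.
A rational orthogonal $g\times g$ matrix $M$ gives a way to glue $g$ such curves, and the gluing commutes with the common Galois action.
The result is a principally polarized abelian variety over $K$ with period matrix $M\diag(\tau_1,\ldots,\tau_g)M^{T}$.

\meno
For a fixed $M$ these varieties fill out only a $g$-dimensional subvariety of $\cA_g$.
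As $M$ varies the level $n$ grows without bound, and the spectral theorem shows that these subvarieties are Zariski dense.
For Theorem~D we replace the orthogonal group by $Z$ and the spectral theorem by the Andr\'e--Oort theorem.

\section{Conventions and background}

\subsection{Basic conventions}
We let $\Gal_K$ be the absolute Galois group of $K$.
We fix embeddings of $\qalg$ into $\kalg$ and into $\Cc$.
Zariski density always refers to the base change to an algebraically closed field.
Given a set of $\qalg$-morphisms into a variety, the Zariski closure of the union of their images commutes with extension of the algebraically closed base field.
We use this to pass between $\kalg$ and $\Cc$.
A superscript $+$ on a Lie group denotes its identity component.
We write $\Hh$ for the upper half plane and $\Hh_g$ for the Siegel upper half space.

\subsection{Abelian varieties}
Fix $n\ge3$.
Let $\zeta_n$ be the Weil pairing of $\tau/n$ and $1/n$ on $\Cc/(\tau\Zz+\Zz)$.
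This does not depend on $\tau\in\Hh$.
A \textbf{frame} of level $n$ on an elliptic curve $E$ is a basis $(u,v)$ of $E[n]$ with Weil pairing $\zeta_n$.
Framed elliptic curves have a fine moduli space $Y(n)$ over $\qalg$.
It is an irreducible curve with $Y(n)(\Cc)=\Gamma(n)\backslash\Hh$.

\meno
Fact~\ref{fact:descent} is the standard descent of polarizations, see~\cite[\S23]{Mu70}.

\begin{fact}\label{fact:descent}
Let $(A,\lambda)$ be a principally polarized abelian scheme of relative dimension $g$ over a $\Qq$-scheme.
Let $\Phi\subseteq A[n]$ be a finite \'etale subgroup of order $n^g$ on which the Weil pairing is trivial.
Then $A/\Phi$ has a unique principal polarization whose pullback to $A$ is $n\lambda$.
\end{fact}

\subsection{Shimura varieties}
Our references are~\cite{De,Mi}.
We let $\Sh_U(G,X)$ be the canonical model of level $U$.
The datum $(H_r,X_r)$ has reflex field $\Qq$, and hence so does any datum $(G,X)$ which receives a morphism $\iota$ from it.
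We let $X_r^+=\Hh^r$ and let $X^+$ be the component of $X$ containing $\iota(X_r^+)$.
The \textbf{neutral component} is the image of
\[
\pi\colon X^+\to\Sh_U(G,X)(\Cc),\qquad \pi(x)=[x,1].
\]

\begin{fact}[{\cite[\S5]{De}}]\label{fact:functor}
Suppose that $\iota\colon(H_r,X_r)\to(G,X)$ is a morphism of Shimura data, and that $U'$ and $U$ are compact open subgroups with $\iota(U')\subseteq U$.
Then $[x,h]\mapsto[\iota(x),\iota(h)]$ is a morphism $\Sh_{U'}(H_r,X_r)\to\Sh_U(G,X)$ defined over $\Qq$.
\end{fact}

Fact~\ref{fact:ao} is a form of the Andr\'e--Oort theorem.
It is proved in~\cite{PST}.
The case of abelian type, which suffices for Theorem~B, follows from~\cite{Ts}.
It is not used for Theorem~A.

\begin{fact}\label{fact:ao}
Let $Y$ be a closed subvariety of $\Sh_U(G,X)_\Cc$ in which special points are Zariski dense.
Then $Y$ is a finite union of special subvarieties.
In particular $\pi^{-1}(Y)$ is a countable union of sets, each of which is a connected component of $X'$ for some Shimura subdatum $(G',X')$ of $(G,X)$.
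\end{fact}

We also use two approximation theorems, see~\cite[Chapter 7]{PR}.

\begin{fact}\label{fact:approx}\hspace{.1cm}
\begin{enumerate}
\item If $Z$ is a connected linear algebraic group over $\Qq$ then $Z(\Qq)$ is dense in $Z(\Rr)$.
\item Let $V$ be a nondegenerate quadratic space over $\Qq$ of dimension at least three which is isotropic at a place $v$.
Then $\Spin(V)(\Qq)$ is dense in the restricted product of the groups $\Spin(V)(\Qq_w)$ over all places $w\ne v$.
\end{enumerate}
\end{fact}

\section{Congruent elliptic curves}

Suppose that $E$ is an elliptic curve over $K$.
A frame of level $n$ on $E_{\kalg}$ gives a continuous homomorphism $\Gal_K\to\GL_2(\Zz/n)$.
An \textbf{$n$-congruent family} over $K$ is a set of elliptic curves over $K$, each equipped with such a frame, which have infinitely many $j$-invariants and all give the same homomorphism.

\meno
Lemma~\ref{lem:pigeon} is the only place where we use the Galois-theoretic hypotheses on $K$.

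\begin{lemma}\label{lem:pigeon}
Let $\cE$ be a set of elliptic curves over $K$ with infinitely many $j$-invariants and let $n\ge3$.
Suppose that one of the following holds:
\begin{enumerate}
\item $K$ is bounded, or
\item $K^\times/K^{\times2}$ is finite, $n$ is a power of two, and each $E\in\cE$ has $K$-rational $2$-torsion.
\end{enumerate}
Then some members of $\cE$, suitably framed, form an $n$-congruent family.
\end{lemma}

\begin{proof}
Choose a frame on each member of $\cE$.
It suffices to show that only finitely many homomorphisms $\Gal_K\to\GL_2(\Zz/n)$ arise.
In case (1) there are finitely many possible kernels, and so finitely many homomorphisms.

\meno
In case (2) each homomorphism takes values in the kernel of $\GL_2(\Zz/n)\to\GL_2(\Zz/2)$, which is a $2$-group.
It therefore factors through the maximal pro-$2$ quotient of $\Gal_K$.
By Kummer theory the Frattini quotient of this pro-$2$ group is dual to $K^\times/K^{\times2}$.
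Hence the group is topologically finitely generated, and it has finitely many continuous homomorphisms to any finite group.
\end{proof}

In either case we may take $\cE$ to be the set of Legendre curves $y^2=x(x-1)(x-a)$ with $a\in K\setminus\{0,1\}$.

\begin{lemma}\label{lem:power}
If $\cF$ is an $n$-congruent family then the image of $\cF^r$ in $Y(n)^r$ is Zariski dense.
\end{lemma}

\begin{proof}
The image of $\cF$ is an infinite, and hence dense, subset of the irreducible curve $Y(n)$.
A product of dense subsets is dense in the product.
\end{proof}

\section{Gluing, proof of Theorem A}

\subsection{The gluing construction}
Fix $M\in\Or_g(\Qq)$ and an integer $m\ge2$ such that $P=mM$ has integer entries.
Let $n=m^2$, so that $PP^T=P^TP=nI$.
We have $n\Zz^g=P^TP\Zz^g\subseteq P^T\Zz^g$.
Let
\[
C=P^T\Zz^g/n\Zz^g\subseteq(\Zz/n)^g.
\]
As $|\det P|=m^g$ we have $|C|=m^g$.
The dot product vanishes on $C$, because $P^Ta\cdot P^Tb=n(a\cdot b)$ for all $a,b\in\Zz^g$.

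\meno
Let $(E_i,u_i,v_i)$, $1\le i\le g$, be elliptic curves with frames of level $n$.
Give $E_1\times\cdots\times E_g$ the product polarization and let
\[
\Phi=\{(a_1u_1+b_1v_1,\ldots,a_gu_g+b_gv_g):a,b\in C\}.
\]
This subgroup has order $m^{2g}=n^g$.
The Weil pairing of the points given by $(a,b)$ and $(a',b')$ is $\zeta_n^{a\cdot b'-b\cdot a'}=1$.
By Fact~\ref{fact:descent} the quotient
\[
B=(E_1\times\cdots\times E_g)/\Phi
\]
is principally polarized.
Applying the construction to the universal curves gives a morphism $f_M\colon Y(n)^g\to\cA_g$ over $\qalg$.

\begin{lemma}\label{lem:rational}
If the $(E_i,u_i,v_i)$ belong to an $n$-congruent family over $K$, then $B$, its polarization, and the quotient map are defined over $K$.
\end{lemma}

\begin{proof}
An element of $\Gal_K$ acts on every $E_i[n]$ by the same matrix.
It therefore acts on the coordinates $(a,b)$ by $(a,b)\mapsto(\alpha a+\beta b,\gamma a+\delta b)$ for some scalars $\alpha,\beta,\gamma,\delta\in\Zz/n$.
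This map preserves $C\times C$.
So $\Phi$ is a $K$-subgroup, and we apply Fact~\ref{fact:descent} over $K$.
\end{proof}

\begin{lemma}\label{lem:period}
Let $\tau_1,\ldots,\tau_g\in\Hh$ and $D=\diag(\tau_1,\ldots,\tau_g)$.
Then $f_M(\tau_1,\ldots,\tau_g)$ has period matrix $MDM^T$.
\end{lemma}

\begin{proof}
The product of the $E_i$ is $\Cc^g/(D\Zz^g+\Zz^g)$, with Riemann form
\[
\omega(Da+b,Da'+b')=a\cdot b'-b\cdot a'.
\]
The preimage of $\Phi$ in $\Cc^g$ is the lattice $m^{-1}(DM^T\Zz^g+M^T\Zz^g)$, and $B$ has Riemann form $n\omega$.
Multiplication by $mM$ sends $m^{-1}(DM^Ta+M^Tb)$ to $MDM^Ta+b$.
In these coordinates $n\omega$ is $M^Ta\cdot M^Tb'-M^Tb\cdot M^Ta'=a\cdot b'-b\cdot a'$, as required.
\end{proof}

\subsection{Density}
We now let $M$ vary.
Call $(g,\ell)$ \textbf{admissible} if either $g\ge2$ and $\ell$ is a prime congruent to $1$ modulo $4$, or $g\ge5$ and $\ell=2$.

\begin{lemma}\label{lem:orth}
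If $(g,\ell)$ is admissible then the closure of $\Or_g(\Zz[1/\ell])$ in $\Or_g(\Rr)$ contains $\SO_g(\Rr)$.
\end{lemma}

\begin{proof}
We first show that $\Or_g(\Zz[1/\ell])$ is infinite.
If $\ell\equiv1\pmod4$, write $\ell=a^2+b^2$.
Multiplication by $(a+bi)^2/\ell$ is a rotation of the plane with entries in $\Zz[1/\ell]$.
It has infinite order, as $(a+bi)/(a-bi)$ is not an algebraic integer.
If $\ell=2$, consider the reflections in $(1,1,1,1,0,\ldots,0)$ and $(0,1,1,1,1,0,\ldots,0)$.
They have entries in $\Zz[1/2]$, and their product rotates a plane by $2\theta$ where $\cos\theta=3/4$.
This rotation has infinite order, as $2\cos2\theta=1/4$ is not an algebraic integer.

\meno
The closure is thus an infinite compact Lie group, so its Lie algebra is a nonzero space of skew-symmetric matrices.
This space is stable under conjugation by signed permutation matrices.
The diagonal sign matrices act on the standard basis elements $e_{ij}-e_{ji}$, $i<j$, by distinct characters, so the space contains one of these elements.
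Applying permutation matrices we see that it contains all of them.
\end{proof}

For $M\in\Or_g(\Zz[1/\ell])$ we always take $m$ to be a power of $\ell$.

\begin{proposition}\label{prop:dense}
If $(g,\ell)$ is admissible then the union of the images of the $f_M$, for $M\in\Or_g(\Zz[1/\ell])$, is Zariski dense in $\cA_g$.
\end{proposition}

\begin{proof}
We may work over $\Cc$.
Let $Y$ be the Zariski closure of the union and let $\widetilde Y$ be its preimage in $\Hh_g$.
This is a closed analytic subset.
By Lemmas~\ref{lem:period} and~\ref{lem:orth} it contains $MDM^T$ for every $M\in\SO_g(\Rr)$ and every diagonal $D\in\Hh_g$.
By the spectral theorem it contains $iS$ for every positive definite real symmetric matrix $S$.
A holomorphic function defined near $iI$ which vanishes at all nearby purely imaginary points vanishes on a neighbourhood of $iI$.
Hence $\widetilde Y$ has nonempty interior, and $Y=\cA_g$.
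\end{proof}

Theorem~\ref{thm:isog} is a more precise form of Theorem~A.

\begin{theorem}\label{thm:isog}
Let $(g,\ell)$ be admissible and let $\cE$ be a set of elliptic curves over $K$ with infinitely many $j$-invariants.
Suppose that $K$ is bounded, or that $\ell=2$, $K^\times/K^{\times2}$ is finite, and each $E\in\cE$ has $K$-rational $2$-torsion.
Consider the principally polarized abelian varieties $B$ over $K$ which admit a $K$-isogeny $E_1\times\cdots\times E_g\to B$ of $\ell$-power degree with $E_1,\ldots,E_g\in\cE$.
These are Zariski dense in $\cA_g$.
\end{theorem}

\begin{proof}
Let $Y$ be their Zariski closure.
Fix $M\in\Or_g(\Zz[1/\ell])$, and let $n$ be the corresponding power of $\ell$.
Lemma~\ref{lem:pigeon} gives an $n$-congruent family $\cF$ of members of $\cE$.
By Lemma~\ref{lem:rational} we have $f_M(\cF^g)\subseteq Y$.
By Lemma~\ref{lem:power} the whole image of $f_M$ lies in $Y$.
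Now apply Proposition~\ref{prop:dense}.
\end{proof}

Theorem~A is trivial when $g=1$.
Otherwise it follows from Theorem~\ref{thm:isog} by taking $\cE$ to be the set of Legendre curves, with $\ell=5$ in case (1) and $\ell=2$ in case (2).

\section{Proof of Theorem D}

For $n\ge3$ let $H_r(n)$ be the kernel of $H_r(\Zh)\to H_r(\Zz/n)$, and let
\[
U_n=\Delta(\Zh)H_r(n)=\{(h_1,\ldots,h_r)\in H_r(\Zh):h_1\equiv\cdots\equiv h_r\!\!\pmod n\}.
\]
Let $S_n=\Sh_{U_n}(H_r,X_r)$.
This is the coarse moduli space over $\Qq$ of $r$-tuples of elliptic curves together with isomorphisms $E_1[n]\to E_i[n]$, $2\le i\le r$, which respect the Weil pairings.
It is geometrically irreducible as $\det U_n=\Zh^\times$.
Matching up frames gives a surjection $Y(n)^r\to S_n$ over $\qalg$.

\begin{lemma}\label{lem:Sn}
If there is an $n$-congruent family over $K$ then $S_n(K)$ is Zariski dense in $S_n$.
\end{lemma}

\begin{proof}
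For members $E_1,\ldots,E_r$ of the family, the isomorphisms $E_1[n]\to E_i[n]$ which match up the frames respect the Weil pairings and commute with $\Gal_K$.
So the tuple maps to a $K$-point of $S_n$.
Apply Lemma~\ref{lem:power}.
\end{proof}

Proposition~\ref{prop:main} does not assume that $K$ is bounded.
We will need this for Theorem~B.

\begin{proposition}\label{prop:main}
Let $\iota,Z,U$ be as in Theorem~D and suppose that $(*)$ holds.
Let $\Lambda\subseteq Z(\Qq)\cap Z(\Rr)^+$ be dense in $Z(\Rr)^+$.
Suppose that for each $z\in\Lambda$ there is $n\ge3$ such that $z\iota(U_n)z^{-1}\subseteq U$ and there is an $n$-congruent family over $K$.
Then the Zariski closure of the $K$-points of $\Sh_U(G,X)$ contains the neutral component.
\end{proposition}

\begin{proof}
For $z\in\Lambda$ the map $h\mapsto z\iota(h)z^{-1}$ is a morphism of Shimura data.
By Fact~\ref{fact:functor} it induces a $\Qq$-morphism $f_z\colon S_n\to\Sh_U(G,X)$ for the corresponding $n$.
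The image of $f_z$ contains $\pi(z\iota(X_r^+))$.
Let $Y$ be the Zariski closure of the union of these images.
By Lemma~\ref{lem:Sn}, $Y$ lies in the Zariski closure of the $K$-points.
It therefore suffices to work over $\Cc$ and show that $\pi^{-1}(Y)=X^+$.

\meno
Consider the real analytic map
\[
\varphi\colon Z(\Rr)^+\times X_r^+\to X^+,\qquad\varphi(z,x)=z\iota(x).
\]
As $\pi^{-1}(Y)$ is closed and $\Lambda$ is dense, the image of $\varphi$ lies in $\pi^{-1}(Y)$.
Special points are dense in each $S_n$, and hence in $Y$.
By Fact~\ref{fact:ao} and the Baire category theorem there are a Shimura subdatum $(G',X')$ and a component $X'^+\subseteq\pi^{-1}(Y)$ of $X'$ such that $\varphi$ maps some nonempty open set into $X'^+$.
Now $X'^+$ is a closed analytic submanifold of $X^+$ and the domain of $\varphi$ is connected.
So the whole image of $\varphi$ lies in $X'^+$.

\meno
Regard points of $X_r$ as homomorphisms $\Cc^\times\to H_r(\Rr)$, and let $N$ be the group generated by the images of all $x\in X_r^+$.
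We have shown that $z\iota(N)z^{-1}\subseteq G'(\Rr)$ for all $z\in Z(\Rr)^+$.
The group $N$ is normalized by $\SL_2(\Rr)^r$.
Comparing two points of $X_r^+$ which differ only in the $i$th coordinate, we see that $N$ contains a noncentral element of the $i$th factor $\SL_2(\Rr)$.
Hence $N$ contains $\SL_2(\Rr)^r$.
By $(*)$ it follows that $G'(\Rr)$ contains $G^{\mathrm{der}}(\Rr)^+$.
This group acts transitively on $X^+$, so $X'^+=X^+$.
\end{proof}

We now prove Theorem~D.

\begin{proof}
Let $\Lambda=Z(\Qq)\cap Z(\Rr)^+$.
This is dense in $Z(\Rr)^+$ by Fact~\ref{fact:approx}(1).
Fix $z\in\Lambda$ and consider
\[
\{h\in H_r(\Af):z\iota(h)z^{-1}\in U\}.
\]
This subgroup is open, so it contains $H_r(n)$ for some $n\ge3$.
It also contains $\Delta(\Zh)$, because $z$ commutes with $\iota(\Delta)$.
Hence it contains $U_n$.
Lemma~\ref{lem:pigeon} gives an $n$-congruent family, and we apply Proposition~\ref{prop:main}.
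\end{proof}

\section{K3 surfaces, proof of Theorem B}

The lattice $M_2(\Zz)$, with the determinant as its quadratic form, is a sum of two hyperbolic planes.
Let $L_0$ be a nonzero positive definite even lattice and let $L=M_2(\Zz)\oplus L_0$.
Let $G=\SO(L\otimes\Qq)$ and let $X$ be the space of oriented negative definite planes in $L\otimes\Rr$.
Let $U=\prod_pU^{(p)}$ be the \textbf{discriminant kernel}, that is, the subgroup of $\SO(L\otimes\Zh)$ which acts trivially on $L^\vee/L$.
We write $\Sh(L)=\Sh_U(G,X)$.

\begin{theorem}\label{thm:orth}
Suppose that $K$ is bounded, or that $K^\times/K^{\times2}$ is finite and $L_0$ has rank at least four.
Then the $K$-points of $\Sh(L)$ are Zariski dense.
\end{theorem}

\begin{proof}
Let $(h_1,h_2)\in H_2$ act on $M_2$ by $x\mapsto h_1xh_2^{-1}$ and trivially on $L_0$.
The resulting Hodge structures on $M_2(\Qq)$ have types $(-1,1),(0,0),(1,-1)$ with multiplicities $1,2,1$, and the determinant is negative definite on the real plane underlying the two outer pieces.
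So we obtain a morphism $\iota\colon(H_2,X_2)\to(G,X)$.
As $M_2(\Zz)$ is unimodular we have $\iota(H_2(\Zh))\subseteq U$.

\meno
Write $L\otimes\Qq=V\oplus W$, where $V$ is the space of traceless matrices and $W=\Qq I\oplus(L_0\otimes\Qq)$.
The space $W$ is positive definite of dimension at least two.
The group $\iota(\Delta)$ acts trivially on $W$, so it commutes with $Z=\SO(W)$.

\meno
We check $(*)$.
Identify the Lie algebra of $G(\Rr)$ with $\bigwedge^2(V_\Rr\oplus W_\Rr)$.
The image of $\fsl_2(\Rr)^2$ is $\bigwedge^2(V_\Rr\oplus\Rr I)$.
The connected group $Z(\Rr)$ acts transitively on the lines of $W_\Rr$, so the conjugates of this image span a space containing $\bigwedge^2V_\Rr$ and $V_\Rr\wedge W_\Rr$.
If $v\in V_\Rr$ is not isotropic then $[v\wedge w,v\wedge w']$ is a nonzero scalar times $w\wedge w'$.
This proves $(*)$.

\meno
Next we check that $\Sh(L)$ equals its neutral component.
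Let $G_1$ be the image of the adelic spin group in $G(\Af)$.
This is the kernel of the spinor norm, and the spinor norm of $\iota(h,h)$ is the square class of $\det h$.
As $\GL_2(\Af)=(\GL_2(\Qq)\cap\GL_2(\Rr)^+)\GL_2(\Zh)$, we get
\[
G(\Af)=(G(\Qq)\cap G(\Rr)^+)\,G_1\,U.
\]
The real points of the spin group are connected, so Fact~\ref{fact:approx}(2) with $v=\infty$ allows us to delete the factor $G_1$.
By Fact~\ref{fact:approx}(1), $G(\Qq)$ acts transitively on the components of $X$.
Hence $\pi$ is surjective.
The bounded case now follows from Theorem~D.

\meno
Suppose that $K^\times/K^{\times2}$ is finite and $L_0$ has rank at least four.
Let $\Lambda$ be the group of $z\in Z(\Qq)$ which preserve $L\otimes\Zz_p$ for every odd $p$.
As $\dim W\ge5$, the space $W$ is isotropic over $\Qq_2$.
By Fact~\ref{fact:approx}(2) with $v=2$, $\Lambda$ is dense in $Z(\Rr)$.

\meno
Fix $z\in\Lambda$.
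For odd $p$ the group $U^{(p)}$ is normal in $\SO(L\otimes\Zz_p)$, so it contains $z\iota(H_2(\Zz_p))z^{-1}$.
The group of $h\in H_2(\Qq_2)$ with $z\iota(h)z^{-1}\in U^{(2)}$ is open and contains $\Delta(\Zz_2)$.
Hence $z\iota(U_n)z^{-1}\subseteq U$ for some power $n\ge4$ of two.
Lemma~\ref{lem:pigeon}(2) gives an $n$-congruent family, and we apply Proposition~\ref{prop:main}.
\end{proof}

Let $L_d$ be the lattice obtained by taking $L_0=E_8\oplus E_8\oplus\langle2d\rangle$.
Up to sign this is the primitive cohomology lattice of a K3 surface of degree $2d$.
The period map identifies the coarse space of a double cover of the moduli stack of polarized K3 surfaces with an open subvariety of $\Sh(L_d)$.
This identification is defined over $\Qq$ by~\cite{Ri} and~\cite[\S5]{MP}.
In particular we have Fact~\ref{fact:k3}.

\begin{fact}\label{fact:k3}
There is a dominant rational map $\Sh(L_d)\dashrightarrow\cF_{2d}$ defined over $\Qq$.
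\end{fact}

Theorem~B follows from Theorem~\ref{thm:orth} and Fact~\ref{fact:k3}.

\section{Tube domains, proof of Theorem C}\label{sec:tube}

Let $J$ be a finite-dimensional simple Jordan $\Qq$-algebra such that $J_\Rr=J\otimes\Rr$ is formally real.
Let $\fg=J^-\oplus\fg_0\oplus J^+$ be its Tits--Kantor--Koecher Lie algebra, where $J^\pm$ are copies of $J$.
Let $G_J$ be the adjoint group of $\fg$.
Let $\Omega\subseteq J_\Rr$ be the interior of the cone of squares.
See~\cite{FK} and~\cite[Chapters II and III]{AMRT} for Fact~\ref{fact:jordan}.

\begin{fact}\label{fact:jordan}\hspace{.1cm}
\begin{enumerate}
\item $\fg$ is generated by $J^+$ and $J^-$, and $[[x^+,1^-],y^+]=2(xy)^+$ for all $x,y\in J$.
\item If $e$ is a nonzero idempotent then $e^+$ and $e^-$ generate a copy of $\fsl_2$.
Orthogonal idempotents give commuting copies.
The copy attached to $1$ defines the grading, and its Weyl element exchanges $J^+$ and $J^-$.
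\item $G_J(\Rr)^+$ is the identity component of the automorphism group of the tube domain $J_\Rr+i\Omega$.
The copy of $\SL_2(\Rr)$ attached to $1$ acts by $\tau\mapsto(a\tau+b)(c\tau+d)^{-1}$.
\item For each simple factor $J_\sigma$ of $J_\Rr$ other than $\Rr$, the group $\Aut(J_\sigma)^+$ acts irreducibly and nontrivially on the traceless elements of $J_\sigma$.
\end{enumerate}
\end{fact}

Fix an idempotent $e\ne0,1$.
The orthogonal idempotents $e$ and $1-e$ give a homomorphism $\SL_2^2\to G_J$.
As $G_J$ is adjoint, the grading is defined by a cocharacter $\mu$.
Conjugation by $\mu(t)$ acts on both copies of $\SL_2$ as conjugation by $\diag(t,1)$.
So our homomorphism extends to $\iota_e\colon H_2\to G_J$, sending $(\diag(t,1),\diag(t,1))$ to $\mu(t)$.

\meno
The restriction of $\iota_e$ to $\Delta$ does not depend on $e$.
By Fact~\ref{fact:jordan}(3), the stabilizer of $i\in\Hh$ in $\SL_2(\Rr)$ acts on the tangent space of the tube domain at $i\cdot1$ by the same scalars as on the tangent space of $\Hh$ at $i$.
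Let $X_J$ be the $G_J(\Rr)$-conjugacy class of the image of $(i,i)\in X_2$.
Then $(G_J,X_J)$ is a Shimura datum, $X_J^+$ is the tube domain, and $\iota_e$ is a morphism of Shimura data.

\meno
We now prove Theorem~C.

\begin{proof}
Let $Z$ be the identity component of the algebraic group $\Aut(J)$.
It acts on $\fg$, preserving the grading and fixing $1^\pm$.
So it is a subgroup of $G_J$ which commutes with $\iota_e(\Delta)$.
By Theorem~D it suffices to check $(*)$.

\meno
Let $\fg'\subseteq\fg\otimes\Rr$ be the Lie algebra generated by the conjugates in $(*)$, and let
\[
J'=\{x\in J_\Rr:x^+\in\fg'\}.
\]
Note that $\fg'$ contains the copy of $\fsl_2$ attached to $1$.
By Fact~\ref{fact:jordan}(1), $J'$ is a subalgebra of $J_\Rr$.
It contains $e$ and is stable under $Z(\Rr)^+=\prod_\sigma\Aut(J_\sigma)^+$.

\meno
Fix a simple factor $J_\sigma$.
As $J$ is simple, $\Gal_\Qq$ permutes the simple factors of $J\otimes\qalg$ transitively.
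So the component of $e$ in $J_\sigma$ is neither $0$ nor $1$, and is therefore not a scalar.
By Fact~\ref{fact:jordan}(4) there is $z\in\Aut(J_\sigma)^+$ such that $ze-e$ is a nonzero traceless element of $J_\sigma$.
This element lies in $J'$, so by irreducibility $J'$ contains all traceless elements of $J_\sigma$.
The square of a nonzero element has positive trace, so $J'$ contains $J_\sigma$.
Hence $J'=J_\Rr$.
By Fact~\ref{fact:jordan}(2), $\fg'$ also contains $J^-$, and so $\fg'=\fg\otimes\Rr$.
\end{proof}

The examples listed after Theorem~C arise from symmetric $g\times g$ matrices over a totally real field, hermitian $g\times g$ matrices over a CM field, and hermitian $3\times3$ matrices over the definite rational octonions.
In each case we may take $e=\diag(1,0,\ldots,0)$.

\section{Level structures and the limits of the method}

Our level groups contain $\iota(\Delta(\Zh))$ because we cannot prescribe the representation produced by Lemma~\ref{lem:pigeon}.
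For Siegel modular varieties of full level, the remaining difficulty lies entirely with a single curve.
Suppose that $N\ge3$ and $\zeta_N\in K$.
Let $\cA_g(N)$ be the moduli space of principally polarized abelian varieties with a basis of the $N$-torsion which is symplectic with respect to $\zeta_N$.
Both $\cA_g(N)$ and $Y(N)=\cA_1(N)$ are defined over $K$ and geometrically irreducible.

\begin{corollary}\label{cor:level}
Suppose that $K$ is bounded and $Y(N)(K)$ is infinite.
Then $\cA_g(N)(K)$ is Zariski dense in $\cA_g(N)$ for every $g$.
In particular this holds for $N\in\{3,4,5\}$ over every bounded field of characteristic zero containing $\zeta_N$.
\end{corollary}

\begin{proof}
We may suppose that $g\ge2$.
Let $\cE$ be the set of elliptic curves over $K$ with $K$-rational $N$-torsion.
Apply Theorem~\ref{thm:isog} with a prime $\ell\equiv1\pmod4$ which does not divide $N$.
Each resulting $B$ has $K$-rational $N$-torsion, and so lifts to a $K$-point of $\cA_g(N)$.
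Thus the image of $\cA_g(N)(K)$ in $\cA_g$ is dense.
The first claim follows as $\cA_g(N)$ is geometrically irreducible and finite over $\cA_g$.
For the second claim, note that when $N\le5$ the curve $Y(N)$ is an open subvariety of the projective line over $\Qq(\zeta_N)$.
\end{proof}

The method needs at least two elliptic curves to glue, and it produces no new point on a prescribed curve.
We do not know whether the hypothesis on $Y(N)$ in Corollary~\ref{cor:level} always holds, as Koenigsmann's conjecture predicts.
We also do not know whether the analogue of Theorem~A holds for the moduli space of curves of large genus.

\end{document}
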